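\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Grond}{\mathcal{G}}
\newcommand{\un}[1]{\mathbf{1}_{(#1)}}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\gesp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\gprob}[1]{\mathbf{P}\left(#1\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Strong localization by optional stopping]
{Strong localization for directed polymers by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carmona and Hu that, for the
parabolic Anderson model in any dimension, strong disorder implies strong
localization. Above the $L^2$ threshold, it is enough to stop one
submartingale when the partition function doubles. At the threshold, a
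direct argument replaces the results on the random walk pinning model on
which the theorem has so far relied.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be the law of the continuous time random walk $\omega$ on $\Zd$
that starts from $0$ and has generator
\[
Lf(x)=\frac{\kappa}{2d}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),\qquad \kappa>0 .
\]
The \emph{environment} is a family $(B_x)_{x\in\Zd}$ of independent standard
Brownian motions, with law $\mathbf P$ and filtration $(\Grond_t)$. We write
$\mathbb E$ and $\mathbf E$ for the two expectations. At inverse temperature
$\beta\ge0$, the weight of a path, the \emph{partition function} and the
\emph{polymer measure} are
\[
M^\omega_t=e^{\beta\int_0^t dB_{\omega(s)}(s)-t\beta^2/2},\qquad
Z_t=\esp{M^\omega_t},\qquad
\mu_t(d\omega)=\frac{M^\omega_t}{Z_t}\,\PP(d\omega).
\]

As observed by Bolthausen~\cite{Bo} in discrete time, $Z$ is a positive
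martingale. One speaks of \emph{strong disorder} when its limit $Z_\infty$
vanishes almost surely, and of \emph{strong localization} when, for some
constant $c>0$,
\[
\limsup_{t\to\infty}V_t\ge c\quad\text{a.s.},\qquad\text{where }
V_t=\sup_x\mu_t(\omega(t)=x).
\]
After the work of Carmona-Hu~\cite{CH02} and Comets-Shiga-Yoshida~\cite{CSY}
in dimensions $1$ and $2$, Carmona-Hu~\cite{CH06} obtained the following
result, of which this note gives a simpler proof.

\begin{theorem}\label{main}
For all $d\ge1$, $\kappa>0$ and $\beta\ge0$, strong disorder implies strong
localization.
\end{theorem}

Let $R\in(0,\infty]$ be the expected total time that two independent copies
of $\omega$ spend together. The proof in~\cite{CH06} has two parts.

The first part treats the case $\beta^2R>1$. It combines an It\^o formula for
several replicas under $\mu_t$, a renewal inequality for their overlap,
estimates on a three-replica term, and a law of large numbers for the
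martingale term. For related models, Yoshida~\cite{Y},
Nagahata-Yoshida~\cite{NY} and Junk-Lacoin~\cite{JL} organize this
computation around a quadratic form of the endpoint distribution, whose
kernel is a Green function. We use such a form too, but we do not divide by
$Z_t$. The evolution is then linear, no three-replica term appears, and one
application of optional stopping gives the result with an explicit constant.

The second part is the fact that strong disorder forces $\beta^2R>1$. The
delicate case is $\beta^2R=1$, where $Z$ is unbounded in $L^2$. It is excluded
in~\cite{CH06} by quoting from Birkner~\cite{Bi} that strong disorder only
begins strictly above the $L^2$ threshold. Complete proofs of this gap came
later: see Birkner-Greven-den Hollander~\cite{BGH} for $d\ge5$,
Birkner-Sun~\cite{BS4,BS3} for $d\ge4$ and $d=3$, and
Berger-Toninelli~\cite{BT} for $d=3$ in discrete time. They use quenched large
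deviations, or fractional moments and a change of measure, together with
coarse graining when $d=3$. The gap is also an input to the theorem of
Junk-Lacoin~\cite{JL} that, in discrete time, strong disorder makes the
partition function decay exponentially. We neither use nor reprove the gap.
Theorem~\ref{main} only requires the point $\beta^2R=1$, and we treat it in
about a page. Apart from textbook facts, the only result we quote is the value
of the Green function of $\mathbb Z^3$ at the origin, due to Watson~\cite{W}.

Several ingredients come from earlier work. Quadratic forms of the
unnormalized field are classical in the second moment theory of linear systems
(Liggett~\cite[Chapter IX]{Li}). The idea of looking for localization at the
time when $Z$ reaches a given level, and the remark that under strong disorder
it reaches $K$ with probability of order $1/K$, are in~\cite{JL}.
Proposition~\ref{ito}(iii) below is a differential form of the usual lower
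bound on moments obtained from a walk that does not move (see Carmona and
Molchanov~\cite{CM}).

Section 2 recalls the parabolic Anderson equation, Section 3 applies It\^o's
formula to it, and Section 4 proves Theorem~\ref{main}. Two estimates on the
simple random walk are left to the appendix. Since $Z\equiv1$ when $\beta=0$,
we take $\beta>0$ throughout.

\section{The partition function}

Let $Z_t(x)=\esp{M^\omega_t\un{\omega(t)=x}}$ be the point to point partition
function, so that $Z_t=\sum_xZ_t(x)$ and $V_t=\sup_xZ_t(x)/Z_t$. The next
proposition is standard.

\begin{proposition}\label{pam}
For every $T$, the variable $\Gamma_T=\sum_x\sup_{t\le T}Z_t(x)$ has moments
of all orders. The process $Z$ is a continuous positive martingale, and
\begin{equation}\label{sde}
dZ_t(x)=LZ_t(x)\,dt+\beta Z_t(x)\,dB_x(t).
\end{equation}
\end{proposition}

\begin{proof}
If $J$ is the number of jumps of $\omega$ up to time $T$, then
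$\Gamma_T\le\esp{(1+J)\sup_{t\le T}M^\omega_t}$. As $J$ is Poisson and each
$M^\omega$ is a geometric Brownian motion, the inequalities of Jensen and Doob
give the first assertion.

Fix $x$ and set $D_t=e^{\beta B_x(t)-(\kappa+\beta^2/2)t}$. Decomposing the
path at its last jump, we get
\[
Z_t(x)=D_t\Bigl(\un{x=0}+\frac{\kappa}{2d}\sum_{y\sim x}
\int_0^tD_s^{-1}Z_s(y)\,ds\Bigr).
\]
Thus $Z_t(x)$ is continuous, $Z_t(0)>0$, and the product rule
gives~\eqref{sde}. Finally $Z$ is continuous because $\Gamma_T<\infty$, and it
is a martingale by Fubini's theorem.
\end{proof}

\section{It\^o's formula for the point to point partition functions}

Let $p_t(x)=\PP(\omega(t)=x)$. For $m\ge0$, the Green function of the
difference of two independent walks is
\[
G_m(x)=\int_0^\infty e^{-mt}p_{2t}(x)\,dt .
\]
As $m\downarrow0$ we have $G_m(0)\uparrow G_0(0)=R$. From now on the value
$m=0$ is allowed only if $R<\infty$. Then $0\le G_m\le G_m(0)<\infty$, and
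$\partial_tp_t=Lp_t$ gives
\begin{equation}\label{green}
2LG_m(x)=mG_m(x)-\un{x=0}.
\end{equation}
We set $a_m=G_m(0)-\beta^{-2}$ and
\[
Y^m_t=\sum_{x,y}G_m(x-y)Z_t(x)Z_t(y),\qquad
A_t=\beta^2\int_0^t\sum_xZ_s(x)^2\,ds .
\]

\begin{proposition}\label{ito}\leavevmode
\begin{enumerate}
\item[(i)] $Z_t^2-A_t$ is a continuous martingale.
\item[(ii)] $Y^m_t-m\int_0^tY^m_s\,ds-a_mA_t$ is a continuous martingale.
\item[(iii)] Let $q,\alpha\ge0$, and put
\[
S_t=(1+t)^\alpha\sum_xZ_t(x)^{2+q},\qquad
\gamma=(2+q)\Bigl(\frac{(1+q)\beta^2}{2}-\kappa\Bigr).
\]
Then $S_t-\gamma\int_0^tS_s\,ds$ is a continuous submartingale.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{sde}, the drift of $Z_t(x)Z_t(y)$ is
\[
Z_t(y)LZ_t(x)+Z_t(x)LZ_t(y)+\beta^2Z_t(x)^2\un{x=y}.
\]
Subtracting its integral leaves a local martingale $N^{x,y}$, and
$\sum_{x,y}\sup_{t\le T}|N^{x,y}_t|\le C_T\Gamma_T^2$. So for bounded $g$ the
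sum $\sum_{x,y}g(x-y)N^{x,y}$ is a continuous martingale. Since $L$ is
symmetric, this means that $\sum_{x,y}g(x-y)Z_t(x)Z_t(y)$ has drift
\[
\sum_{x,y}2Lg(x-y)Z_t(x)Z_t(y)+\beta^2g(0)\sum_xZ_t(x)^2 .
\]
The choice $g=1$ gives (i). The choice $g=G_m$ gives (ii), by~\eqref{green}.

Since $LZ_t(x)\ge-\kappa Z_t(x)$, the drift of $(1+t)^\alpha Z_t(x)^{2+q}$ is
at least $\gamma(1+t)^\alpha Z_t(x)^{2+q}$. We obtain (iii) by summing over
$x$, the dominating variable being now $C_T\Gamma_T^{2+q}$.
\end{proof}

\section{Proof of the main result}

Throughout this section, $Z_t\to0$ almost surely.

\medskip
\noindent\textbf{Claim 1.} \emph{If $m>0$ and $a_m>0$, then
$\limsup_{t\to\infty}V_t\ge ma_m/4$ almost surely.}

\medskip
\noindent\textbf{Claim 2.} \emph{We have $\beta^2R>1$.}

\medskip
By Claim 2, $a_m>0$ for small $m>0$, so Claim 1 yields Theorem~\ref{main}.

\begin{proof}[\bf Proof of Claim 1]
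Since $\sum_xG_m(x)=1/m$, we have $Y^m_t\le Z_t^2V_t/m$. Fix $s\ge0$. By
Proposition~\ref{ito}(i) and (ii),
\[
X_t=Y^m_t+a_mZ_t(2Z_s-Z_t),\qquad t\ge s,
\]
is a submartingale, and $X_s\ge a_mZ_s^2$. Let
$\tau=\inf\{t\ge s:Z_t=2Z_s\}$. Up to time $\tau$ we have
$0\le X_t\le(4/m+a_m)Z_s^2$. If $\tau=\infty$, then $X_t\to0$. If
$\tau<\infty$, then $X_\tau=Y^m_\tau\le4Z_s^2V_\tau/m$. Optional stopping
therefore gives
\[
\frac{ma_m}{4}\le\gesp{V_\tau\un{\tau<\infty}\,\middle|\,\Grond_s}
\le\gesp{\sup_{t\ge n}V_t\,\middle|\,\Grond_s}\qquad(n\le s).
\]
As $s\to\infty$, the last term converges almost surely to
$\sup_{t\ge n}V_t$, by L\'evy's theorem. Since the integer $n$ is arbitrary,
the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Claim 2]
If $d\le2$ then $R=\infty$, so let $d\ge3$. If $\beta^2R<1$, then $a_0<0$, and
$0\le\gesp{Y^0_t}=R+a_0\gesp{A_t}$ shows that $\gesp{Z_t^2}=1+\gesp{A_t}$ is
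bounded. This gives $\gesp{Z_\infty}=1$, a contradiction.

Suppose now that $\beta^2R=1$, so that $a_0=0$ and $Y^0$ is a martingale. We
use two estimates from the appendix:
\begin{equation}\label{rw}
0\le R-G_m(0)\le C\sqrt m\quad(m>0),\qquad\qquad 2\kappa R<\tfrac85 .
\end{equation}
Here and below, $C$ denotes constants that depend only on $d$ and $\kappa$.
Take $q=\frac35$, $\eta=\frac{12}{25}$ and $\alpha=\eta(1+q/2)$. What matters
about these values is that
\[
2\eta<1,\qquad \alpha>q,\qquad \gamma>0 ,
\]
where the last inequality is equivalent to $2\kappa R<1+q$. For
$K>\sqrt{1+R}$ and $T>0$, let
\[
W_t=(1+t)^\eta\,Y^0_t,\qquad
\tau=\inf\{t:Z_t^2+W_t\ge K^2\},\qquad \sigma=\tau\wedge T .
\]
Then $Z_\sigma\le K$, $W_\sigma\le K^2$ and $\gesp{Z_\sigma}=1$. Letting
$T\to\infty$ and using $Z_\infty=0$, we get $1\le K\gprob{\tau<\infty}$, hence
\begin{equation}\label{lower}
K\le K^2\,\gprob{\tau<\infty}\le\sup_T\gesp{Z_\sigma^2+W_\sigma}.
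\end{equation}
We show in three steps that the right side is $o(K)$.

\smallskip
\emph{Step 1.} By Proposition~\ref{ito}(ii),
$e^{-mt}Y^m_t-a_m\int_0^te^{-ms}\,dA_s$ is a martingale. Moreover
$Y^0\ge Y^m$, $a_m=G_m(0)-R\le0$, and $1+\gesp{A_\sigma}=\gesp{Z_\sigma^2}\le
K$. Thus
\[
\gesp{e^{-m\sigma}Y^0_\sigma}\ge G_m(0)+a_m\gesp{A_\sigma}\ge R+a_mK .
\]
Since $\gesp{Y^0_\sigma}=R$, we deduce from~\eqref{rw} that
\[
\gesp{(1-e^{-m\sigma})Y^0_\sigma}\le C\min(1,K\sqrt m).
\]
Integrate against $m^{-1-\eta}\,dm$ on $(0,\infty)$. By scaling, and because
$0<\eta<1/2$, the two sides become finite positive multiples of
$\gesp{\sigma^\eta Y^0_\sigma}$ and $K^{2\eta}$. As
$(1+\sigma)^\eta\le1+\sigma^\eta$, we obtain
\begin{equation}\label{one}
\gesp{W_\sigma}\le CK^{2\eta}.
\end{equation}

\emph{Step 2.} Keeping only the diagonal terms of $Y^0_t$ gives
$\sum_xZ_t(x)^2\le Y^0_t/R$, and so $S_t\le(W_t/R)^{1+q/2}$ by the choice of
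$\alpha$. In particular $S_\sigma\le CK^qW_\sigma$. By
Proposition~\ref{ito}(iii) and~\eqref{one},
\begin{equation}\label{two}
\gesp{\int_0^\sigma S_t\,dt}\le\frac1\gamma\,\gesp{S_\sigma}\le CK^{q+2\eta}.
\end{equation}

\emph{Step 3.} For $z\ge0$ and $b>0$ we have $z^2\le bz+b^{-q}z^{2+q}$, as one
sees by comparing $z$ with $b$. Given $\varepsilon>0$, take $z=Z_t(x)$ and
$b=\varepsilon K(1+t)^{-\alpha/q}$, and sum over $x$:
\[
\sum_xZ_t(x)^2\le\varepsilon K(1+t)^{-\alpha/q}Z_t+(\varepsilon K)^{-q}S_t .
\]
Integrate over $[0,\sigma]$. Since $\gesp{Z_t}=1$ and $\alpha/q>1$,
inequality~\eqref{two} gives
\begin{equation}\label{three}
\gesp{Z_\sigma^2}=1+\gesp{A_\sigma}
\le1+C\varepsilon K+C\varepsilon^{-q}K^{2\eta}.
\end{equation}

Insert~\eqref{one} and~\eqref{three} in~\eqref{lower}, divide by $K$ and let
$K\to\infty$. As $2\eta<1$, we find $1\le C\varepsilon$ for every
$\varepsilon>0$, which is absurd.
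\end{proof}

\section*{Appendix}

We check~\eqref{rw}. The coordinates of $\omega$ are independent walks with
jump rate $\kappa/d$. For $d\ge3$, Fourier inversion and Jensen's inequality
give
\[
p_t(0)=\Bigl(\frac1\pi\int_0^\pi e^{-\kappa t(1-\cos\xi)/d}\,d\xi\Bigr)^d
\le\Bigl(\frac1\pi\int_0^\pi e^{-\kappa t(1-\cos\xi)/3}\,d\xi\Bigr)^3 .
\]
Since $1-\cos\xi\ge2\xi^2/\pi^2$ on $[0,\pi]$, the right side is at most
$Ct^{-3/2}$. Therefore
\[
0\le R-G_m(0)\le C\int_0^\infty(1-e^{-mt})\,t^{-3/2}\,dt=C'\sqrt m .
\]
Integrating the first display over $t$, we also get
\[
2\kappa R=\kappa\int_0^\infty p_t(0)\,dt\le\frac3{\pi^3}\int_{[0,\pi]^3}
\frac{d\xi_1\,d\xi_2\,d\xi_3}{3-\cos\xi_1-\cos\xi_2-\cos\xi_3}.
\]
The last quantity is the expected number of visits to the origin of the simple
random walk on $\mathbb Z^3$. By Watson's evaluation~\cite{W} it equals
$1.5163\ldots$, which is less than $8/5$.

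\end{document}
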